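\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{rmk}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{examples}[theorem]{Examples}

\numberwithin{equation}{section}

\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\dad}{dad}
\DeclareMathOperator{\bd}{bd}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Bb}{{\mathcal B}}
\newcommand{\Ee}{{\mathcal E}}
\newcommand{\Gg}{{\mathcal G}}

\begin{document}

\title[Hyperfiniteness and dimension of $k$-graph groupoids]{Hyperfiniteness and dynamic asymptotic dimension for the groupoids of topological higher-rank graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

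\begin{abstract}
We strengthen the amenability theorem for the groupoids of compactly aligned topological $k$-graphs in two ways. The orbit equivalence relation of the path groupoid is always hyperfinite. If the vertex space is finite-dimensional, the boundary-path groupoid has finite dynamic asymptotic dimension precisely when all boundary paths are aperiodic, and the dimension is then at most $k$. This bound is optimal.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Yeend \cite{Y} associated to each compactly aligned topological $k$-graph $\Lambda$ two \'etale groupoids, the path groupoid $G_\Lambda$ and the boundary-path groupoid $\Gg_\Lambda$, which model its Toeplitz and Cuntz-Krieger algebras. He showed that $\Gg_\Lambda$ is amenable when $k=1$, when $\Lambda$ is discrete, and when $\Lambda$ is proper and has no sources \cite[Proposition~6.2 and Theorem~6.8]{Y}. Renault, Sims, Williams and Yeend \cite{RSWY} removed these restrictions using a result of Spielberg \cite{Sp}, and Renault and Williams \cite{RW} gave an approach within groupoid theory. In this article we establish two properties which go beyond amenability.

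The first is hyperfiniteness. We prove that the orbit equivalence relation of $G_\Lambda$ is an increasing union of finite Borel equivalence relations, for every compactly aligned $\Lambda$ (Theorem~\ref{thm:hyperfinite}). No null set is discarded, and nothing is assumed about periodicity or dimension. It follows that, as a Borel groupoid, $G_\Lambda$ is a countable disjoint union of products of a hyperfinite relation with a subgroup of $\ZZ^k$, and amenability is an immediate consequence. Whether amenability implies hyperfiniteness in general is a long-standing problem (see \cite{JKL}).

The orbit relation of $G_\Lambda$ is generated by $k$ commuting countable-to-one maps. Hyperfiniteness of such a relation is known for a single map \cite{DJK}, for bijections \cite{GJ}, and, by the closest earlier result, for bounded-to-one maps; this last is due to Shinko, Weilacher and Yu \cite{SWY} (see also \cite{W1,GHZ}). For arbitrary commuting Borel maps the corresponding statement is false, and the countable-to-one case is open \cite{W2,BILV}. The shift maps of a topological $k$-graph need not be bounded-to-one, or even finite-to-one. Our theorem gives a positive answer for them, and in particular for any finite family of commuting local homeomorphisms of a second-countable locally compact Hausdorff space.

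The second property is finite dynamic asymptotic dimension in the sense of Guentner, Willett and Yu \cite{GWY}, which for principal groupoids is a strong form of amenability. When $\Lambda^0$ has finite covering dimension, we prove that $\Gg_\Lambda$ has finite dynamic asymptotic dimension if and only if every boundary path is aperiodic, and that the dimension is then at most $k$ (Theorem~\ref{thm:dad}). The bound is attained for every $k$. For free actions of $\ZZ^k$ by homeomorphisms of a compact space, this is known from \cite{Sz,GWY,CJMST,Pil}.

We begin by showing that compact alignment forces the degree cocycle of $G_\Lambda$ to be \emph{confined}: products of elements of a compact set remain in a compact set for as long as their degrees remain bounded. This is the only consequence of compact alignment that we need beyond the results of \cite{Y}.

Next we prove the main technical result, that a directed graph of bounded valence with a confined $\ZZ$-grading can be properly coloured with $24$ colours by a local rule (Theorem~\ref{thm:colouring}). The usual method for such problems is the colour reduction of Cole and Vishkin \cite{CV}. It would require a bound on the rate at which the compact sets above grow, and none is available. We instead colour the graph one layer at a time, using the rounding method of Beck and Fiala \cite{BF} to stop monochromatic walks from climbing efficiently. A potential function of the kind used by Minty \cite{Min} then colours what remains.

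We go on to convert these colourings into covers of $\ZZ^k$-graded graphs by $k+1$ sets. The last two sections deduce the main theorems, using the union theorem of Conley, Jackson, Marks, Seward and Tucker-Drob \cite{CJMST} for the first and an induction on covering dimension for the second. We do not settle the problem for arbitrary countable-to-one Borel maps; see Remark~\ref{rmk:limits}.

\section{Topological higher-rank graphs and their groupoids}\label{sec:graphs}

We use the conventions of \cite{Y}. A \emph{topological $k$-graph} is a second-countable locally compact Hausdorff category $\Lambda$ with a continuous functor $d:\Lambda\to\NN^k$ having the unique factorization property, such that $r$ is continuous, $s$ is a local homeomorphism, and composition is continuous and open. For $U,V\subset\Lambda$, we write $U\vee V$ for the set of paths of degree $d(\lambda)\vee d(\mu)$ which extend some $\lambda\in U$ and $\mu\in V$. The graph is \emph{compactly aligned} if $U\vee V$ is compact whenever $U$ and $V$ are.

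The space $X_\Lambda$ consists of the paths $x$ of all degrees $d(x)\in(\NN\cup\{\infty\})^k$. For finite $p\le d(x)$, the initial segment of degree $p$ is $x(0,p)$ and the remainder is $\sigma^px$. The path groupoid is
\[
G_\Lambda=\{(\lambda z,d(\lambda)-d(\mu),\mu z) ~|~ \lambda,\mu\in\Lambda,\ z\in X_\Lambda,\ s(\lambda)=s(\mu)=r(z)\}.
\]
We write $Z(U*_sV,m)$ for the set of such elements with $\lambda\in U$, $\mu\in V$ and $d(\lambda)-d(\mu)=m$. When $\Lambda$ is compactly aligned, $G_\Lambda$ is a second-countable locally compact Hausdorff \'etale groupoid with unit space $X_\Lambda$, and $Z(U*_sV,m)$ is open when $U,V$ are open and compact when $U,V$ are compact \cite[Propositions~3.6 and~3.15 and Theorem~3.16]{Y}. The boundary paths form a closed invariant set $\partial\Lambda$, and $\Gg_\Lambda=G_\Lambda|_{\partial\Lambda}$ \cite[Section~4]{Y}.

The map $c(x,m,y):=m$ is a continuous cocycle on $G_\Lambda$. It identifies the isotropy group at $x$ with a subgroup $\Per(x)$ of $\ZZ^k$, which depends only on the orbit of $x$. We call $x$ \emph{aperiodic} if $\Per(x)=\{0\}$; this means that the paths $\sigma^px$ are distinct.

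\begin{notation}
We write $|m|$ for the supremum norm on $\ZZ^k$. For $K\subset G_\Lambda$ and $R\in\NN$, let $K[R]$ be the set of products $\gamma_1\cdots\gamma_n$ of composable elements of $K$ such that $|c(\gamma_1\cdots\gamma_i)|\le R$ for all $i\le n$.
\end{notation}

The following is a groupoid analogue of the finite closure construction in \cite[Section~3]{RSY}.

\begin{prop}\label{prop:confined}
Let $\Lambda$ be a compactly aligned topological $k$-graph. If $K\subset G_\Lambda$ is compact, then $K[R]$ is relatively compact for every $R$.
\end{prop}

\begin{proof}
There is a compact set $C\subset\Lambda$ with $K\subset\bigcup_mZ(C*_sC,m)$. Consider any composable sequence
\[
\gamma_i=(\lambda_iz_i,d(\lambda_i)-d(\mu_i),\mu_iz_i),\qquad \lambda_i,\mu_i\in C,\quad 1\le i\le n.
\]
Put $x_0:=r(\gamma_1)$, $x_i:=s(\gamma_i)$, $h_0:=0$, $h_i:=c(\gamma_1\cdots\gamma_i)$ and
\[
p_i:=h_{i-1}+d(\lambda_i)=h_i+d(\mu_i),\qquad p:=p_1\vee\dots\vee p_n.
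\]
Since $d(x_i)=d(x_0)-h_i$, we have $0\le p-h_i\le d(x_i)$ for all $i$, and the path $z:=\sigma^{p-h_i}x_i$ does not depend on $i$. Hence
\[
\gamma_1\cdots\gamma_n=(\lambda z,h_n,\mu z),\quad\text{where }\lambda:=x_0(0,p)\text{ and }\mu:=x_n(0,p-h_n).
\]

We claim that there are compact sets $C_1\subset C_2\subset\cdots$ such that $\lambda,\mu\in C_l$ whenever $\{p_1,\dots,p_n\}$ has at most $l$ elements. We may take $C_1:=C$. Given $C_{l-1}$, let $E$ be the set of final segments of elements of $C_{l-1}\vee C$. It is compact by compact alignment and continuity of factorization, so $C_l:=C_{l-1}\cup C_{l-1}E$ is compact.

Let $j$ be the least index with $p_1\vee\dots\vee p_j=p$. If $j=1$, then $\lambda=\lambda_1\in C$. Otherwise $p_j\notin\{p_1,\dots,p_{j-1}\}$, so the inductive hypothesis gives $\gamma_1\cdots\gamma_{j-1}=(\lambda'z',h_{j-1},\mu'z')$ with $\lambda',\mu'\in C_{l-1}$ and $d(\lambda')=p_1\vee\dots\vee p_{j-1}$. Both $\mu'$ and $\lambda_j$ are initial segments of $x_{j-1}$, and $d(\mu')\vee d(\lambda_j)=p-h_{j-1}$. Thus $x_{j-1}(0,p-h_{j-1})=\mu'\alpha$ for some $\alpha\in E$, and $\lambda=\lambda'\alpha\in C_l$. The same argument applied to $\gamma_n^{-1}\cdots\gamma_1^{-1}$ gives $\mu\in C_l$, proving the claim.

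If $|h_i|\le R$ for all $i$, then every $p_i$ lies in the finite set $[-R,R]^k+d(C)$. If $l$ is the cardinality of this set, then $K[R]\subset\bigcup_{|m|\le R}Z(C_l*_sC_l,m)$, which is compact.
\end{proof}

We will use the following facts about the dimension of separable metrizable spaces \cite[Chapter~1]{Eng}. A countable union of $F_\sigma$ sets of dimension at most $D$ has dimension at most $D$. A finite union of finite-dimensional sets is finite-dimensional. The limit of an inverse sequence of spaces of dimension at most $D$ has dimension at most $D$. If $S$ is a subspace of $X$ and $\dim S\le D$, then $X$ has a basis of open sets whose boundaries meet $S$ in sets of dimension at most $D-1$.

\begin{lemma}\label{lem:finite dim}
Let $\Lambda$ be a compactly aligned topological $k$-graph. If $\Lambda^0$ is finite-dimensional, then so is $X_\Lambda$.
\end{lemma}

\begin{proof}
Let $D:=\dim\Lambda^0$. Since $s$ is a local homeomorphism, $\dim\Lambda^n\le D$ for all $n\in\NN^k$. By the description of convergence in \cite[Proposition~3.12]{Y}, the subspace $X^m$ of paths of degree $m\in(\NN\cup\{\infty\})^k$ is the inverse limit of the $\Lambda^n$ with $n\le m$. Hence $\dim X^m\le D$. For $I\subset\{1,\dots,k\}$, let $X_I$ be the set of paths whose degree is finite in exactly the coordinates in $I$. The sets $\{x ~|~ d(x)_i\ge l\}$ are open, so $X_I$ is a countable union of sets $X^m$ which are locally closed in $X_I$. Thus $\dim X_I\le D$, and $X_\Lambda$ is the union of the $2^k$ sets $X_I$.
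\end{proof}

\section{Colourings of graded graphs}\label{sec:colourings}

In this section and the next, graphs are ordinary simple graphs with the path metric.

\begin{dfn}
A \emph{$\ZZ^k$-graded graph} is a graph $Y$ of bounded valence with a bounded labelling $c(x,y)=-c(y,x)\in\ZZ^k$ of its ordered pairs of adjacent vertices, such that the labels sum to zero around every closed walk. Summing along walks defines $c(x,y)$ for all $x,y$ in the same component. We say $Y$ is \emph{confined} if for each $R$ there exists $b(R)\in\NN$ such that, for every vertex $x$, at most $b(R)$ vertices lie on walks $x=x_0,\dots,x_n$ with $|c(x,x_i)|\le R$ for all $i$.
\end{dfn}

The vertices counted here form a connected set, so any two of them are at distance at most $b(R)$. The next definition lets us treat the Borel and topological settings together.

\begin{dfn}
A Boolean algebra $\Bb$ of sets of vertices of a graded graph $Y$ is \emph{admissible} if
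\begin{enumerate}
\item[(B1)] for every $n$ there is a function from $Y$ to a finite set of positive integers which has level sets in $\Bb$ and separates distinct vertices at distance at most $n$; and
\item[(B2)] for $B\in\Bb$ and $m\in\ZZ^k$, the set of $x$ having a neighbour $y\in B$ with $c(x,y)=m$ belongs to $\Bb$.
\end{enumerate}
We call the members of $\Bb$ \emph{admissible sets}. A function is \emph{admissible} if it has finitely many values and admissible level sets. A function as in (B1) is a \emph{marking of radius $n$}.
\end{dfn}

For the rest of this section and the next, every graded graph comes with an admissible algebra.

\begin{lemma}\label{lem:local}
Let $n\in\NN$. Suppose that $\phi(x)$ depends only on the isomorphism class of the rooted ball of radius $n$ about $x$, with its edges labelled by $c$ and its vertices labelled by finitely many admissible functions. Then $\phi$ is admissible.
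\end{lemma}

\begin{proof}
Add a marking of radius $2n+2$ to the vertex labels. The labelled ball is then determined by the set of label sequences of walks of length at most $n+1$ starting at $x$. There are finitely many possible sequences, and by (B2) the set of $x$ at which a given sequence occurs is admissible.
\end{proof}

We refer to a function as in Lemma~\ref{lem:local} as given by a \emph{local rule}.

\begin{dfn}
Let $Y$ be a confined $\ZZ^k$-graded graph and let $R\ge1$. On $Y\times([-R,R]^k\cap\ZZ^k)$, take the equivalence relation generated by $(x,p)\sim(y,p-c(x,y))$ for adjacent $x,y$, whenever both second coordinates lie in $[-R,R]^k$. Its classes $[x,p]$ are the \emph{$R$-blocks}. A set $S$ of $R$-blocks is \emph{admissible} if $\{x ~|~ [x,p]\in S\}\in\Bb$ for each $p$.
\end{dfn}

One should think of $[x,p]$ as the location at displacement $p$ from $x$. If we fix a vertex $o$ in each component of $Y$, then $\pos[x,p]:=c(o,x)+p$ is well defined. Each $R$-block has at most $b(2R)$ elements.

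\begin{lemma}\label{lem:block graph}
Let $Y$ be a confined $\ZZ^k$-graded graph, let $R\ge1$ and let $g\in\ZZ^k\setminus\{0\}$. Join $[x,p]$ to $[x,p+g]$ by an edge labelled $1$ whenever $p,p+g\in[-R,R]^k$. Then the $R$-blocks form a confined $\ZZ$-graded graph, and the admissible sets of blocks form an admissible algebra for it.
\end{lemma}

\begin{proof}
The valence is at most $2b(2R)$. An edge labelled $1$ adds $g$ to $\pos$, so the labels are well defined and sum to zero around closed walks. Consider a walk of blocks starting at $[x,p]$ whose partial label sums lie in $[-h,h]$. Every member $(y,q)$ of a block on the walk satisfies $|c(x,y)|\le h|g|+2R$, and these vertices $y$ form a connected set containing $x$. So all such walks together visit at most $b(h|g|+2R)(2R+1)^k$ blocks.

Condition (B2) follows from Lemma~\ref{lem:local}. For (B1), take a marking $\nu$ of $Y$ of large radius, and label a block by the set of pairs $(\nu(y),q)$ for which $(y,q)$ belongs to it. This labelling is given by a local rule. The members of two blocks at distance at most $n$ have first coordinates in a set of bounded diameter, on which we may assume $\nu$ is injective. The labelling therefore separates such blocks.
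\end{proof}

\begin{theorem}\label{thm:colouring}
Let $Y$ be a confined $\ZZ$-graded graph in which every edge has label $\pm1$. Then $Y$ has an admissible proper colouring with at most $24$ colours.
\end{theorem}

What matters is that the number of colours depends neither on the valence nor on the function $b$. We write $x\to y$ when $x,y$ are adjacent and $c(x,y)=1$, and we call the sum of the labels along a walk its \emph{height}. Two lemmas are needed for the proof.

\begin{lemma}\label{lem:signs}
Let $Y$ be as in Theorem~\ref{thm:colouring}, and let $\psi$ be an admissible integer-valued function on the $R$-blocks. For $-R\le h<R$, let $\epsilon_x(h)\in\{-1,0,1\}$ be the sign of $\psi[x,h+1]-\psi[x,h]$. Then $Y(\psi):=\{x ~|~ \epsilon_x\text{ is not constant}\}$ is admissible and has an admissible proper colouring with $6$ colours.
\end{lemma}

\begin{proof}
For $x\in Y(\psi)$, let $h(x)$ be the least $h$ with $\epsilon_x(h)\ne\epsilon_x(-R)$, and colour $x$ by $\epsilon_x(-R)$ together with the parity of $h(x)$. If $x\to y$ in $Y(\psi)$, then $\epsilon_y(h)=\epsilon_x(h+1)$ whenever both sides are defined. So either $h(x)=-R+1$ and $\epsilon_y(-R)\ne\epsilon_x(-R)$, or $h(y)=h(x)-1$.
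\end{proof}

The second lemma is a standard variant of the Beck--Fiala theorem \cite{BF}.

\begin{lemma}\label{lem:rounding}
Let $V$ and $J$ be finite sets and let $\delta>0$. For each $v\in V$, let $(\xi_{v,\alpha})_{\alpha\in A_v}$ be a finite nonempty family of vectors in $[0,\infty)^J$ of $\ell^1$-norm at most $\delta$. Then there is a choice of $\alpha(v)\in A_v$ such that
\[
\sum_{v\in V}\xi_{v,\alpha(v)}(i)\le 2\delta+\sum_{v\in V}\frac1{|A_v|}\sum_{\alpha\in A_v}\xi_{v,\alpha}(i)\quad\text{for all }i\in J.
\]
\end{lemma}

\begin{proof}
Start with weights $\tau_{v,\alpha}:=1/|A_v|$. Call $(v,\alpha)$ floating if $0<\tau_{v,\alpha}<1$, and call $i$ active if the sum of $\xi_{v,\alpha}(i)$ over the floating pairs exceeds $2\delta$. Suppose there are $n>0$ floating pairs. Then fewer than $n/2$ indices are active. Since $\sum_\alpha\tau_{v,\alpha}=1$, at most $n/2$ elements $v$ occur in floating pairs. We can therefore move the floating weights along a line, preserving each $\sum_\alpha\tau_{v,\alpha}$ and preserving $\sum_{v,\alpha}\tau_{v,\alpha}\xi_{v,\alpha}(i)$ for each active $i$, until one of them reaches $0$ or $1$. Repeat until no pair is floating. The $i$th sum is constant while $i$ is active, and afterwards it increases by at most $2\delta$ in total.
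\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:colouring}]
Let $\Delta\ge1$ bound the valence of $Y$. Define, in order,
\[
a:=2(2\Delta)^3,\qquad Q:=40a,\qquad R:=Q,\qquad f:=b(2R),\qquad B:=2f.
\]
Choose $t\in\NN$ with $2^t>B$, and put $R':=3t^2+t+R$.

\smallskip
\emph{Step 1: reduction to a monotone set.} By Lemma~\ref{lem:block graph}, there is an admissible function $\ell$ from the $R'$-blocks to some $\{1,\dots,N\}$ such that $\ell[x,h]\ne\ell[x,h+1]$ for all $x$ and $-R'\le h<R'$. Lemma~\ref{lem:signs} colours $Y(\ell)$ with $6$ colours. Its complement is the union of the admissible sets $Y_+$ and $Y_-$ of those $x$ for which $h\mapsto\ell[x,h]$ is strictly increasing or strictly decreasing, respectively. Replacing $\ell$ by $N+1-\ell$ interchanges these sets, so it suffices to colour $Y_+$ with $9$ colours.

Partition $Y_+$ into \emph{cells} according to the $R$-block $[x,0]$, and into \emph{layers} according to the $R'$-block $[x,0]$. Each layer is a finite union of cells, each cell has at most $f$ vertices, and $\ell(x):=\ell[x,0]$ is constant on layers.

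For $x,y\in Y_+$, let $P(x,y)$ be the sum of $(2\Delta)^{-n}$ over all walks in $Y_+$ from $x$ to $y$ of height $1$ and length $n\le3t$. All row sums and column sums of $P$, and hence of its powers, are at most $1$. For a cell $u$, write $P^j(x,u):=\sum_{y\in u}P^j(x,y)$. We record two facts.

First, if $P(x,y)>0$, then the $R'$-blocks $[y,0]$ and $[x,1]$ coincide, so
\begin{equation}\label{eqn:increasing}
P(x,y)>0\quad\text{implies}\quad\ell(x)<\ell(y).
\end{equation}
Second, for each cell $u$ and $0\le j\le t$,
\begin{equation}\label{eqn:one layer}
\{x\in Y_+ ~|~ P^j(x,u)>0\}\text{ is contained in a single layer.}
\end{equation}
Indeed, suppose $P^j(x,y)>0$ and $P^j(x',y')>0$ with $y,y'\in u$. There are walks of height $j$ and length at most $3t^2$ from $x$ to $y$ and from $x'$ to $y'$. There is also a walk of height $0$ from $y$ to $y'$ whose initial segments have heights in $[-R,R]$. Together these give a walk of height $0$ from $x$ to $x'$ whose initial segments have heights in $[-R',R']$, so $x$ and $x'$ lie in the same layer. When the set in \eqref{eqn:one layer} is nonempty, we say that the pair $(u,j)$ \emph{belongs} to the layer containing it.

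\smallskip
\emph{Step 2: colouring the cells.} We construct an admissible function $\chi:Y_+\to\{1,\dots,Q\}$, constant on cells, such that the function $\zeta$ defined by
\begin{equation}\label{eqn:mass}
\zeta(y):=1+a\sum_{x:\,\chi(x)=\chi(y)}\zeta(x)P(x,y)
\end{equation}
satisfies
\begin{equation}\label{eqn:invariant}
M_j(u):=\sum_x\zeta(x)P^j(x,u)\le2^jB\quad\text{for all cells }u\text{ and }0\le j\le t.
\end{equation}
By \eqref{eqn:increasing}, equation \eqref{eqn:mass} is a recursion on $\ell(y)$. By \eqref{eqn:one layer}, $M_j(u)$ involves only the values of $\zeta$ on the layer to which $(u,j)$ belongs, and it is zero if there is no such layer.

Let $T$ be a layer. Suppose that $\chi$ and $\zeta$ have been defined on all layers with a smaller value of $\ell$, and that \eqref{eqn:invariant} holds for all pairs belonging to those layers. For $y\in T$, a cell $v\subset T$ and a colour $\alpha$, the quantities
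\[
I(y,\alpha):=\sum_{x:\,\chi(x)=\alpha}\zeta(x)P(x,y)\quad\text{and}\quad I(v,\alpha):=\sum_{y\in v}I(y,\alpha)
\]
are already determined. Since $\sum_\alpha I(v,\alpha)=M_1(v)\le2B$, the set
\[
A_v:=\{\alpha ~|~ I(v,\alpha)\le4B/Q\}
\]
has at least $Q/2$ elements.

Let $J$ be the finite set of pairs $(u,j)$ with $j<t$ which belong to $T$, and define
\[
\xi_{v,\alpha}(u,j):=2^{-j}\sum_{y\in v}I(y,\alpha)P^j(y,u)\quad\text{for }(u,j)\in J.
\]
The row sums of $P^j$ are at most $1$, so $\|\xi_{v,\alpha}\|_1\le2I(v,\alpha)\le8B/Q$ for $\alpha\in A_v$. For $(u,j)\in J$, the pair $(u,j+1)$ belongs either to no layer or to one with a smaller value of $\ell$. Hence
\[
\sum_{v\subset T}\frac1{|A_v|}\sum_{\alpha\in A_v}\xi_{v,\alpha}(u,j)\le\frac2Q\,2^{-j}M_{j+1}(u)\le\frac{4B}Q.
\]
Lemma~\ref{lem:rounding} gives colours $\chi(v)\in A_v$ such that $\sum_v\xi_{v,\chi(v)}(u,j)\le20B/Q$ for all $(u,j)\in J$. Define $\zeta$ on $T$ by \eqref{eqn:mass}. The column sums of $P^j$ are at most $1$, so for $(u,j)\in J$,
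\[
M_j(u)=\sum_{y\in T}P^j(y,u)+2^ja\sum_{v\subset T}\xi_{v,\chi(v)}(u,j)\le f+2^j\,\frac{20aB}Q\le2^jB.
\]
The case $j=0$ shows that $\zeta\le B$ on $T$. Hence, if $(u,t)$ belongs to $T$, then $M_t(u)\le Bf\le2^tB$. So \eqref{eqn:invariant} holds for every pair belonging to $T$.

Layers with the same value of $\ell$ do not affect one another, so we treat them simultaneously. In each, we order the cells by the least value which they receive from a fixed marking of radius $b(2R')$, and we take the lexicographically first choice of colours with the property above. Each of the $N$ stages is then given by a local rule, so $\chi$ is admissible.

\smallskip
\emph{Step 3: a potential function.} Regard $\chi$ as a function on the $R$-blocks of the form $[x,0]$ with $x\in Y_+$, and give it the value $1$ on all other $R$-blocks. It is still admissible, so Lemma~\ref{lem:signs} colours $Y_+\cap Y(\chi)$ with $6$ colours. Let $W:=Y_+\setminus Y(\chi)$. For $x\in W$, the function $h\mapsto\chi[x,h]$ cannot be strictly monotone, because $2R+1>Q$, so it is constant. If $x\to y$ in $W$, then $\chi(y)=\chi[x,1]=\chi(x)$. Thus $\chi$ is constant along walks in $W$.

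Define the \emph{score} of a walk with $n_+$ forward and $n_-$ backward steps to be $n_+-2n_-$, and call a walk \emph{efficient} if all its initial segments have nonnegative score. An efficient walk of height $h$ has $n_-\le n_+-n_-=h$, so its length is at most $3h$.

We claim that every efficient walk in $W$ has height less than $t$. Otherwise, passing to an initial segment, we obtain an efficient walk $x_0,\dots,x_n$ in $W$ of height exactly $t$, and $n\le3t$. Cut it into $t$ consecutive walks of height $1$. Since $\chi$ is constant on the walk, $t$ applications of \eqref{eqn:mass} give
\[
\zeta(x_n)\ge a^t(2\Delta)^{-n}\zeta(x_0)\ge2^t>B,
\]
contradicting \eqref{eqn:invariant} for $j=0$. This proves the claim, so efficient walks in $W$ have length less than $3t$.

For $x\in W$, let $\phi(x)$ be the supremum of the scores of the walks in $W$ which end at $x$, including the trivial walk. Deleting an initial segment of least score from a walk leaves an efficient walk whose score is no smaller. So $\phi(x)$ is a maximum over walks of length less than $3t$, and $\phi$ is admissible. If $x\to y$ in $W$, then extending walks by one step gives $\phi(y)\ge\phi(x)+1$ and $\phi(x)\ge\phi(y)-2$. Hence $\phi$ modulo $3$ is a proper colouring of $W$, and $Y_+$ has been coloured with $9$ colours.
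\end{proof}

\section{Covers of graded graphs}\label{sec:covers}

Throughout this section, $Y$ is a confined $\ZZ^k$-graded graph and $w\ge1$ is an integer bounding the norms of its edge labels.

\begin{dfn}
An \emph{$n$-chain} is a sequence $x_0,\dots,x_l$ of vertices in which consecutive terms are at distance at most $n$. A set $U\subset Y$ is \emph{$n$-small with bound $R$} if $|c(x_0,x_l)|\le R$ for every $n$-chain in $U$. It is \emph{$n$-small} if this holds for some $R$.
\end{dfn}

If $U$ is $n$-small with bound $R$, then the ends of any $n$-chain in $U$ are at distance at most $b(R+wn)$.

\begin{theorem}\label{thm:cover}
For every $n$, the graph $Y$ is the union of $k+1$ admissible $n$-small sets.
\end{theorem}

We first obtain a cover by $6^k$ sets.

\begin{lemma}\label{lem:6k}
There are admissible functions $\phi:Y\to\{1,\dots,6^k\}$ and $p:Y\to\ZZ^k$ such that $c(x,y)=p(x)-p(y)$ whenever $x,y$ are adjacent and $\phi(x)=\phi(y)$.
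\end{lemma}

\begin{proof}
Let $Q:=24^{(6w+1)^k}$ and $R:=3wQ+2w$. For each $g\in\ZZ^k$ with $0<|g|\le3w$, apply Theorem~\ref{thm:colouring} to the graph of $R$-blocks in Lemma~\ref{lem:block graph}. The product of the resulting colourings is an admissible function $\kappa$ from the $R$-blocks to $\{1,\dots,Q\}$ such that $\kappa[x,q]\ne\kappa[x,q']$ whenever $0<|q-q'|\le3w$. This is where we need the number of colours in Theorem~\ref{thm:colouring} to be independent of the graph, since $R$ was chosen after $Q$.

For each $x$, run through the integer points $q\in[-R,R]^k$ in increasing order of $\kappa[x,q]$. Select $q$ if no previously selected point is within distance $w$ of it. In that case, give $q$ the least positive integer not given to a previously selected point within distance $3w$. Points with the same value of $\kappa$ do not interact. Selected points are more than $w$ apart, so a ball of radius $3w$ contains at most $6^k$ of them, and the integers given are at most $6^k$. Some point of $[-w,w]^k$ is selected; let $p(x)$ be the lexicographically first, and let $\phi(x)$ be its integer. Both functions are admissible.

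The outcome at $q$ depends only on the values of $\kappa[x,\cdot\,]$ within distance $3wQ$ of $q$, in a translation-invariant way. If $x,y$ are adjacent, then $\kappa[y,q]=\kappa[x,q+c(x,y)]$ whenever both sides are defined. By the choice of $R$, the point $p(y)+c(x,y)$ is therefore selected for $x$ and given the integer $\phi(y)$. It is within distance $3w$ of $p(x)$, so it equals $p(x)$ if $\phi(x)=\phi(y)$.
\end{proof}

The passage from $6^k$ sets to $k+1$ sets uses the union argument of Bell and Dranishnikov \cite{BD}, as in \cite{CJMST}.

\begin{lemma}\label{lem:union}
Suppose that $U$ is $n$-small with bound $R$, and that $V$ is $n'$-small with bound $R'$, where $n'=b(R+wn)+2n$. Then $U\cup V$ is $n$-small with bound $R'+2(R+wn)$.
\end{lemma}

\begin{proof}
The terms of an $n$-chain in $U\cup V$ which lie in $V$ form an $n'$-chain. The parts of the chain before the first and after the last such term each contribute at most $R+wn$. A chain which misses $V$ lies in $U$.
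\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
The group $\ZZ^k$ has asymptotic dimension $k$. So for each $l$ there are a function $\beta_l:\ZZ^k\to\{0,\dots,k\}$ and a number $\rho(l)$ such that any finite sequence in $\ZZ^k$ with steps of norm at most $l$, on which $\beta_l$ is constant, has diameter at most $\rho(l)$. Put $n_1:=n$ and $R_1:=\rho(wn)$, and for $1\le i<6^k$ put
\[
n_{i+1}:=b(R_i+wn)+2n,\qquad R_{i+1}:=\rho(wn_{i+1})+2(R_i+wn).
\]
Join any two distinct vertices of $Y$ at distance at most $\max_in_i$. The resulting graph is $\ZZ^k$-graded by $c$ and is confined, and $\Bb$ is admissible for it by Lemma~\ref{lem:local}. Let $\phi$ and $p$ be given by Lemma~\ref{lem:6k} for this graph.

The admissible set
\[
U_{i,j}:=\{x ~|~ \phi(x)=i,\ \beta_{wn_i}(p(x))=j\}
\]
is $n_i$-small in $Y$ with bound $\rho(wn_i)$, because $c(x,y)=p(x)-p(y)$ along its $n_i$-chains. By Lemma~\ref{lem:union} and induction, $U_{1,j}\cup\dots\cup U_{i,j}$ is $n$-small with bound $R_i$. The sets $\bigcup_iU_{i,j}$ for $0\le j\le k$ form the required cover.
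\end{proof}

\section{Hyperfiniteness of the path groupoid}\label{sec:hyperfinite}

A Borel equivalence relation is \emph{hyperfinite} if it is the union of an increasing sequence of Borel equivalence relations with finite classes. For a subgroup $H\le\ZZ^k$, let $X_H:=\{x\in X_\Lambda ~|~ \Per(x)=H\}$. This set is invariant, and it is Borel because each set $\{x ~|~ (x,h,x)\in G_\Lambda\}$ is $\sigma$-compact. There are countably many such sets, and they partition $X_\Lambda$.

\begin{theorem}\label{thm:hyperfinite}
Let $\Lambda$ be a compactly aligned topological $k$-graph. Then the orbit equivalence relation $\Ee$ of $G_\Lambda$ is hyperfinite, and there is an isomorphism of Borel groupoids
\[
G_\Lambda\cong\bigsqcup_{H\le\ZZ^k}\Ee|_{X_H}\times H
\]
which is the identity on units. The same statements hold for $\Gg_\Lambda$, with $X_H\cap\partial\Lambda$ in place of $X_H$.
\end{theorem}

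A locally finite Borel graph has \emph{Borel asymptotic dimension at most $k$} if, for each $n$, its vertices are covered by $k+1$ Borel sets in which the ends of $n$-chains are at uniformly bounded distance. We use the following union theorem.

\begin{theorem}[{\cite[Section~7]{CJMST}}]\label{thm:CJMST}
Let $Y_1\subset Y_2\subset\cdots$ be locally finite Borel graphs on a standard Borel space, each of finite Borel asymptotic dimension. Then the connectedness relation of $\bigcup_jY_j$ is hyperfinite.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:hyperfinite}]
Fix $H\le\ZZ^k$ and a finite symmetric generating set $S$ for $H$. Choose a homomorphism $\pi:\ZZ^k\to\ZZ^k$ whose kernel contains $H$ as a subgroup of finite index. Write $G_\Lambda$ as an increasing union of compact symmetric sets $K_j$, and put
\[
V_j:=\{x\in X_H ~|~ (x,h,x)\in K_j\text{ for all }h\in S\}.
\]
Let $Y_j$ be the Borel graph on $X_H$ in which distinct $x,y$ are adjacent when $x,y\in V_j$ and $(x,m,y)\in K_j$ for some $m$. Label this edge by $\pi(m)$. Since $\pi(H)=\{0\}$, the label is well defined and the labels sum to zero around closed walks. A compact subset of an \'etale groupoid meets the range fibres in sets of bounded size, so $Y_j$ is a $\ZZ^k$-graded graph. The graphs $Y_j$ increase, and their union generates $\Ee|_{X_H}$.

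We claim that $Y_j$ is confined. Let $x_0,\dots,x_n$ be a walk whose partial label sums have norm at most $R$, and lift its edges to $\gamma_1,\dots,\gamma_n\in K_j$. There is a finite set $F\ni0$, depending only on $R$ and $H$, such that $c(\gamma_1\cdots\gamma_i)\in F+H$ for all $i$. Choose $g_i\in H$ with $c(\gamma_1\cdots\gamma_i)-g_i\in F$, and let $g_0:=0$. Each $g_{i-1}-g_i$ lies in the finite set $(F-F-c(K_j))\cap H$, so it is a sum of a bounded number of elements $h\in S$. Insert the corresponding elements $(x_i,h,x_i)\in K_j$ after $\gamma_i$. The product we obtain has range $x_0$ and source $x_n$, and it lies in $K_j[R']$ for some $R'$ independent of the walk. The claim now follows from Proposition~\ref{prop:confined}.

The Borel sets form an admissible algebra for $Y_j$. Indeed, (B1) holds because Borel graphs of bounded valence have finite Borel colourings \cite[Section~4]{KST}, and (B2) holds by the Lusin--Novikov theorem. By Theorem~\ref{thm:cover}, $Y_j$ has Borel asymptotic dimension at most $k$. Theorem~\ref{thm:CJMST} shows that $\Ee|_{X_H}$ is hyperfinite, and hence so is $\Ee$.

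A hyperfinite relation is generated by an acyclic Borel graph \cite[Section~3]{JKL}. Lift the edges of such a graph for $\Ee|_{X_H}$ to $G_\Lambda$ in a Borel way, compatibly with inversion. Multiplying along paths gives a Borel homomorphism $\tau:\Ee|_{X_H}\to G_\Lambda$ with $r(\tau(x,y))=x$ and $s(\tau(x,y))=y$. Then
\[
(x,m,y)\mapsto\big((x,y),\,m-c(\tau(x,y))\big)
\]
is a Borel isomorphism of $G_\Lambda|_{X_H}$ onto $\Ee|_{X_H}\times H$. The statements about $\Gg_\Lambda$ follow by restriction.
\end{proof}

\begin{rmk}
Write $\Ee|_{X_H}$ as an increasing union of finite Borel relations $\Ee_n$, and let $\Phi_n$ be a F{\o}lner sequence in $H$. The uniform probability measures on the sets $[x]_{\Ee_n}\times\Phi_n$ are approximately invariant, so $G_\Lambda$ and $\Gg_\Lambda$ are Borel amenable. By \cite{Ren} they are topologically amenable. Thus Theorem~\ref{thm:hyperfinite} contains the amenability theorems of \cite{Y,RSWY}.
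\end{rmk}

\begin{examples}\label{ex:examples}
\begin{enumerate}
\item
A discrete $k$-graph is compactly aligned exactly when it is finitely aligned. So shift equivalence on the paths of every countable finitely aligned $k$-graph is hyperfinite, however many edges enter or leave its vertices.
\item\label{ex:item:local homeos}
Let $\theta_1,\dots,\theta_k$ be commuting local homeomorphisms of a second-countable locally compact Hausdorff space $X$ into itself, and write $\theta^m:=\theta_1^{m_1}\cdots\theta_k^{m_k}$. The topological $k$-graph $\Lambda=\NN^k\times X$ of \cite[Examples~2.5(4)]{Y} is proper and has no sources, and its boundary-path space is $X$. Hence the relation
\[
\{(x,y) ~|~ \theta^m(x)=\theta^n(y)\text{ for some }m,n\in\NN^k\}
\]
is hyperfinite. When $X$ is not compact, the $\theta_i$ need not be bounded-to-one.
\end{enumerate}
\end{examples}

\section{Dynamic asymptotic dimension of the boundary-path groupoid}\label{sec:dad}

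For an \'etale groupoid $G$ and sets $K\subset G$ and $U\subset G^{(0)}$, write $K|_U:=\{\gamma\in K ~|~ r(\gamma),s(\gamma)\in U\}$.

\begin{dfn}[{\cite[Definition~5.1]{GWY}}]
The \emph{dynamic asymptotic dimension} $\dad(G)$ is the least $l$ with the following property: for every open relatively compact $K\subset G$, the set $r(K)\cup s(K)$ is covered by open sets $U_0,\dots,U_l\subset G^{(0)}$ such that each $K|_{U_j}$ generates a relatively compact subgroupoid. If there is no such $l$, then $\dad(G)=\infty$.
\end{dfn}

\begin{theorem}\label{thm:dad}
Let $\Lambda$ be a compactly aligned topological $k$-graph such that $\Lambda^0$ is finite-dimensional. Let $W\subset X_\Lambda$ be locally closed and invariant; for example, $W=\partial\Lambda$ or $W=X_\Lambda$. The following are equivalent:
\begin{enumerate}
\item every path in $W$ is aperiodic;
\item $\dad(G_\Lambda|_W)<\infty$;
\item $\dad(G_\Lambda|_W)\le k$.
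\end{enumerate}
\end{theorem}

In the two lemmas below we assume (1) and write $G:=G_\Lambda|_W$, which is then a principal \'etale groupoid. For a compact symmetric set $K\subset G$, we call $U\subset W$ \emph{$K$-small} if $c$ is bounded on the subgroupoid generated by $K|_U$. By Proposition~\ref{prop:confined}, this subgroupoid is then relatively compact in $G_\Lambda$. Its units lie in the compact set $r(K)\subset W$, so it is relatively compact in $G$.

The first lemma is the groupoid form of Lemma~\ref{lem:union} (cf.\ \cite{Bon}).

\begin{lemma}\label{lem:groupoid union}
If $U$ is $K$-small, then there is a compact symmetric set $K'\subset G$ such that $U\cup V$ is $K$-small whenever $V$ is $K'$-small.
\end{lemma}

\begin{proof}
Let $C$ be a compact symmetric set containing $r(K)$ and the subgroupoid generated by $K|_U$, and put $K':=K\cup KCK$. Cut a product of elements of $K|_{U\cup V}$ at its visits to $V$. The pieces between consecutive visits lie in $K'|_V$, and there are at most two other pieces, each lying in $C\cup CK\cup KC$.
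\end{proof}

Inductions on the dimension of boundaries have been used for related purposes in \cite{Sz,Pil}.

\begin{lemma}\label{lem:induction}
Let $A\subset W$ be compact and let $K\subset G$ be compact and symmetric. Then $A$ is covered by $k+1$ open $K$-small subsets of $W$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:finite dim}, $D:=\dim A$ is finite. We argue by induction on $D$, for all $K$ at once; the case $D=-1$, in which $A$ is empty, is trivial.

The saturation $S$ of $A$ is a countable union of compact sets homeomorphic to subsets of $A$, so $\dim S\le D$. Let $\Bb$ consist of the sets $B\subset W$ with $\dim(S\cap\bd B)<D$, where $\bd$ denotes the boundary in $W$. Then $\Bb$ is a Boolean algebra containing a basis for the topology of $W$.

Cover the compact set $K\setminus G^{(0)}$ by finitely many open bisections $O$ with the following properties: $s(O)\in\Bb$, and $O$ has compact closure inside an open bisection which misses $G^{(0)}$ and on which $c$ is constant. Let $\theta_O:s(O)\to r(O)$ be the associated homeomorphism. It extends to a homeomorphism between open neighbourhoods of the closures of $s(O)$ and $r(O)$, and the extension preserves $S$. Hence $\theta_O$ and $\theta_O^{-1}$ carry members of $\Bb$ contained in their domains to members of $\Bb$.

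Let $L$ be the union of these bisections and their inverses. Make $W$ into a graph by joining $r(\gamma)$ to $s(\gamma)$ with label $c(\gamma)$, for $\gamma\in L$. Since $G$ is principal, this is a $\ZZ^k$-graded graph, and it is confined by Proposition~\ref{prop:confined}. The preceding paragraph gives (B2).

To check (B1), fix $n$. The set
\[
\{(r(\gamma),s(\gamma)) ~|~ \gamma\in(\overline L\cup\dots\cup\overline L^{\,n})\setminus G^{(0)}\}
\]
is compact, misses the diagonal, and contains every pair of distinct vertices at distance at most $n$. So the compact set $r(\overline L)$ is covered by finitely many members of $\Bb$, none of which contains such a pair. The vertices outside $r(\overline L)$ are isolated, so we obtain a marking of radius $n$.

Theorem~\ref{thm:cover} with $n=1$ now gives $K$-small sets $B_0,\dots,B_k\in\Bb$ covering $W$. Let $U_j$ be the interior of $B_j$. The compact set
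\[
A':=A\cap\bigcup_{j=0}^k\bd B_j
\]
has dimension less than $D$ and contains $A\setminus\bigcup_jU_j$. Choose $K'$ satisfying the conclusion of Lemma~\ref{lem:groupoid union} for every $U_j$. By the inductive hypothesis, $A'$ is covered by open $K'$-small sets $V_0,\dots,V_k$. The sets $U_j\cup V_j$ are open and $K$-small, and they cover $A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dad}]
Assume (1), and let $K\subset G$ be open and relatively compact. Applying Lemma~\ref{lem:induction} to the compact symmetric set $\overline K\cup\overline K^{\,-1}$ and to $A:=r(\overline K)\cup s(\overline K)$ gives (3). Clearly (3) implies (2).

Finally, suppose $x\in W$ and $0\ne m\in\Per(x)$. If $(x,m,x)\in K$ and $x\in U$, then the subgroupoid generated by $K|_U$ contains $(x,nm,x)$ for all $n\in\ZZ$. The continuous cocycle $c$ is unbounded on it, so it is not relatively compact. Hence (2) implies (1).
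\end{proof}

\begin{rmk}
The bound $k$ cannot be lowered. In Examples~\ref{ex:examples}\eqref{ex:item:local homeos}, let the $\theta_i$ generate a free action of $\ZZ^k$ on the Cantor set $X$, so that $\Gg_\Lambda=X\rtimes\ZZ^k$. Restricting covers to a single orbit shows that $\dad(\Gg_\Lambda)$ is at least the asymptotic dimension of $\ZZ^k$, which is $k$.
\end{rmk}

\begin{rmk}\label{rmk:limits}
We have not removed the dimension hypothesis from Theorem~\ref{thm:dad}, and the aperiodic homeomorphisms without the marker property constructed in \cite{TTY} suggest that some such hypothesis is needed. Nor do we answer the question in \cite[Question~1.3]{W2} for arbitrary commuting countable-to-one Borel maps. Our argument uses the uniform bound $b(R)$ on the size of blocks, which Proposition~\ref{prop:confined} derives from compact alignment. For general Borel maps the blocks can be infinite.
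\end{rmk}

\end{document}
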